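\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\Rb}{\overline R}
\newcommand{\LL}{\mathsf L}
\newcommand{\cc}{\mathsf c}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Ca}{{\rm Ca}}

\begin{document}

\title{On monoids of ideals of orders in algebraic number fields}
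\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For orders with stable maximal ideals in number fields of any degree, we determine the sets of distances and of catenary degrees of the monoids of nonzero and of invertible ideals. For an arbitrary order of degree $n$, both monoids have catenary degree at most $2n+2$, and the monoid of nonzero ideals is half-factorial or has minimal distance one. The last statement fails for invertible ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The ideals of a ring of integers factor uniquely, and therefore the factorizations of its elements are controlled by the class group. In a non-maximal order $\OO$ uniqueness is lost already on the level of ideals. This leads to the study of the monoid $\II(\OO)$ of nonzero ideals and of its submonoid $\II^*(\OO)$ of invertible ideals. The classical bounds for the catenary degree of $\II^*(\OO)$ grow with the conductor (\cite[Theorem 3.1.5]{GHK}).

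For quadratic orders, Brantner, Geroldinger, and Reinhart \cite[Theorem 1.1]{BGR} determined the set of distances $\Delta(\cdot)$ and the set of catenary degrees $\Ca(\cdot)$ of both monoids. These sets are intervals, the two sets of distances coincide, and the catenary degree is at most $5$. Their proof rests on an explicit list of the irreducible ideals and on conjugation. In this paper we study number fields of arbitrary degree, where neither tool is available.

Let $\pp$ be a {\it singular} prime of $\OO$, that is, a maximal ideal containing the conductor. Let $(R,\mm)$ be the completion of $\OO$ at $\pp$, let $\Rb$ be its integral closure, and let $S=(\mm:\mm)$. The ideal $\pp$ is called {\it stable} if it is invertible as an ideal of $(\pp:\pp)$ (see \cite{Li}). Equivalently, $\mm=xS$ for some $x\in\mm$. Non-singular primes are invertible, whence stable. To a stable singular prime we attach its {\it type} $\kappa(\pp)$ as follows:
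\begin{itemize}
\item $\kappa(\pp)=2$ if $x$ is a prime element of $S$;
\item $\kappa(\pp)=3$ if $x$ is a product of two nonunits of $S$;
\item $\kappa(\pp)=5$ if $\Rb/x\Rb\cong\F_2^r$ with $r\ge2$, and either $S=R+x\Rb$, or $r=2$ and $S=R+x^2\Rb$;
\item $\kappa(\pp)=4$ in all other cases.
\end{itemize}
Our first main result reads as follows.

\begin{theorem}\label{thm1}
Let $\OO$ be a non-maximal order in an algebraic number field, suppose that its maximal ideals are stable, and let $\kappa$ be the largest type of a singular prime. Then
\[
\Ca\big(\II(\OO)\big)=[1,\kappa],\quad \Ca\big(\II^*(\OO)\big)=[2,\kappa],\quad\text{and}\quad \Delta\big(\II(\OO)\big)=\Delta\big(\II^*(\OO)\big)=[1,\kappa-2].
\]
In particular, either monoid is half-factorial if and only if $\kappa=2$.
\end{theorem}

The hypothesis holds for all seminormal orders, for all orders whose ideals are $2$-generated, and for the following family. Its members of degree two are precisely the non-maximal quadratic orders, and for them we recover \cite[Theorem 1.1]{BGR}.

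\begin{corollary}\label{cor}
Let $K$ be a number field of degree $n\ge2$ and let $f\in\N_{\ge2}$. Then Theorem~\ref{thm1} applies to $\OO=\Z+f\OO_K$, with the following value of $\kappa$.
\begin{enumerate}
\item[\rm 1.] If $f$ is squarefree, then $\kappa=2$ if all prime divisors of $f$ are inert, and $\kappa=3$ otherwise.
\item[\rm 2.] If $2$ splits completely and either ${\rm v}_2(f)=2$, or ${\rm v}_2(f)=3$ and $n=2$, then $\kappa=5$.
\item[\rm 3.] In all other cases, $\kappa=4$.
\end{enumerate}
\end{corollary}

The second main result needs no hypothesis on the order. Let $\lambda(\pp)$ be the least $\lambda\in\N$ such that $\mm^\lambda\subset xR$ for some $x\in\mm$, and let $\lambda(\OO)$ be the maximum of $\lambda(\pp)$ over the singular primes. The hypothesis of Theorem~\ref{thm1} is equivalent to $\lambda(\OO)=2$.

\begin{theorem}\label{thm2}
Let $\OO$ be a non-maximal order in a number field of degree $n$.
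\begin{enumerate}
\item[\rm 1.] We have $\lambda(\OO)\le n$,
\[
\cc\big(\II^*(\OO)\big)\le\cc\big(\II(\OO)\big)\le2\lambda(\OO)+2,\quad\text{and}\quad\Delta\big(\II^*(\OO)\big)\subset\Delta\big(\II(\OO)\big)\subset[1,2\lambda(\OO)].
\]
For every $n\ge2$ there is an order $\OO$ of degree $n$ with $\cc(\II^*(\OO))\ge n$.
\item[\rm 2.] Either $\II(\OO)$ is half-factorial or $\min\Delta(\II(\OO))=1$.
\item[\rm 3.] There is an order $\OO$ with $\lambda(\OO)=3$ and $\Delta(\II^*(\OO))=\{2\}$.
\end{enumerate}
\end{theorem}

By 2.\ and 3., the two sets of distances can differ, and the conclusion of Theorem~\ref{thm1} fails as soon as $\lambda(\OO)=3$ is allowed. The bounds in 1.\ give the largest catenary degree in degree $n$ only up to a factor of about two.

We compare these results with earlier work other than \cite{BGR}. For seminormal orders, the arithmetic of $\II^*(\OO)$ was described by Geroldinger, Kainrath, and Reinhart \cite{GKR}. Bashir, Geroldinger, and Reinhart \cite[Theorem 5.10]{BaGR} studied the half-factoriality of both monoids for orders in which {\it every} ideal is stable; the ideals of such orders are $2$-generated. Quadratic orders with $\min\Delta(\OO)=2$ are studied in \cite[Theorem 4.14]{BGR} and \cite{Re}. There the phenomenon comes from the Picard group, and $\II^*(\OO)$ has minimal distance one. Our example is of a local nature.

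Two ideas are taken from the literature. Moving every factorization towards one with many copies of a fixed atom is the method of \cite[Proposition 4.1]{BGR}. The proof of Theorem~\ref{thm2}.2 uses a lemma from Kainrath's work \cite{Ka} on half-factorial local orders (see also \cite[Section 3]{Ra}).

Section~\ref{2} fixes the notation. Section~\ref{3} provides a substitute for conjugation (Lemma~\ref{key}) and the proof of Theorem~\ref{thm2}.1. Theorem~\ref{thm1} is proved in Section~\ref{4}, and the rest of Theorem~\ref{thm2} in Section~\ref{5}.

\section{Preliminaries on the arithmetic of monoids}\label{2}

We follow the terminology of \cite[Section 2]{BGR}, where the facts of this section can be found. For $a,b\in\Z$ we write $[a,b]=\{k\in\Z\mid a\le k\le b\}$. Monoids are commutative and unit-cancellative, and all monoids below are reduced and atomic with finite sets of lengths.

\subsection{\bf Sets of lengths.}
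Let $H$ be a monoid. For $a\in H$, the set $\LL(a)$ consists of the lengths of the factorizations of $a$ into atoms. The set $\Delta(H)$ consists of the differences of consecutive elements of the sets $\LL(a)$, and $H$ is {\it half-factorial} if $\Delta(H)=\emptyset$. Otherwise, $\min\Delta(H)=\gcd\Delta(H)$. Thus, if $1\notin\Delta(H)$, then for some $d\ge2$ the length modulo $d$ is a homomorphism
\begin{equation}\label{chi}
\chi\colon H\to\Z/d\Z\quad\text{with $\chi(u)=1$ for all atoms $u$.}
\end{equation}

\subsection{\bf Chains of factorizations.}
The {\it distance} of two factorizations is the larger of the two lengths that remain after the common atoms have been removed. The {\it catenary degree} $\cc(a)$ is the least $N$ such that any two factorizations of $a$ are joined by a chain of factorizations of $a$ with consecutive distances at most $N$. We set $\Ca(H)=\{\cc(a)\mid a\in H\}\setminus\{0\}$ and $\cc(H)=\sup\Ca(H)$. We have $\cc(a)\le\max\LL(a)$. If $H$ is cancellative, then $1\notin\Ca(H)$, and $\LL(a)\cap[2,\ell]=\{2,\ell\}$ with $\ell\ge3$ implies $\cc(a)\ge\ell$.

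\subsection{\bf Semigroups of ideals.}\label{local}
Let $R$ be the completion of $\OO$ at a maximal ideal. An element of $R$ is {\it regular} if it is not a zero divisor. Let $\II(R)$ be the monoid of ideals containing a regular element, and let $\II^*(R)$ be the divisor-closed submonoid of principal ones. We write $\LL(y)$ for $\LL(yR)$. By primary decomposition, $\II(\OO)$ is the coproduct of the monoids $\II(R)$ and $\II^*(\OO)$ is the coproduct of the monoids $\II^*(R)$. Non-singular primes contribute free monoids.

For $H=\coprod H_i$ we have $\Ca(H)=\bigcup\Ca(H_i)$ and $\bigcup\Delta(H_i)\subset\Delta(H)$. Moreover, $\sup\Delta(H)=\sup\bigcup\Delta(H_i)$, since a gap in a sumset is at most the largest gap in a summand. Therefore it suffices to prove our results for one singular prime at a time.

\section{Orders in algebraic number fields}\label{3}

In this section we prove Theorem~\ref{thm2}.1. The following notation is kept until the end of the paper.

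Let $(R,\mm)$ be the completion of $\OO$ at a singular prime $\pp$. Its total quotient ring is a product $Q=K_1\times\dots\times K_r$ of local fields, and $\Rb$ is the product of their valuation rings. We regard $K_i$ as a subset of $Q$ and write $1_i$ for its identity. The Jacobson radical of $\Rb$ is denoted by $\JJ$.

Fix a regular element $x\in\mm$. Let $v_i(y)$ be the valuation of the $i$th component of $y\in Q$, normalized by $v_i(x)=1$, and let $\frac1{e_i}\Z$ be the value group. For a nonzero finitely generated $R$-submodule $X\subset Q$ we set
\[
v_i(X)=\min\{v_i(y)\mid y\in X\}\quad\text{and}\quad\hh(X)=\max\{k\in\Z\mid X\subset x^kR\}.
\]
An ideal or an element of $R$ is called {\it primitive} if it is not contained in $xR$. Since $xR$ contains a regular ideal of $\Rb$, we can define
\[
\delta_i=\max\{v_i(y)\mid y\in K_i\setminus xR\},
\]
and we fix $z_i\in K_i\setminus xR$ with $v_i(z_i)=\delta_i$. For all $t\in\Z$ we obtain
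\begin{equation}\label{P}
y\in K_i\ \text{ and }\ v_i(y)>\delta_i+t-1\quad\Longrightarrow\quad y\in x^tR .
\end{equation}
Thus $z_i$ is a primitive element of $R$. Moreover, $\delta_i\ge1$, for otherwise $1_i\Rb\subset R$, which is impossible because $R$ is local and $R\neq\Rb$.

\begin{lemma}\label{key}
Let $X\in\II(R)$ and $i\in[1,r]$, and write $v=v_i$, $\delta=\delta_i$.
\begin{enumerate}
\item[\rm 1.] Let $b\in xR$ be regular with $v(b)<\delta$, and set $t=\lceil v(X)-2v(b)\rceil$. If $\hh(b^{-1}X)\ne t$, then there is a regular primitive $a\in R$ with $v(a)=v(b)$ and $\hh(a^{-1}X)=\min\{\hh(b^{-1}X),t\}$.
\item[\rm 2.] Let $r\ge2$ and $t\in\N_0$. If $v(X)>2\delta+t$ and $\hh(X)>\delta+t$, then there is a regular primitive $a\in R$ with $v(a)=\delta$ and $\hh(a^{-1}X)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider the additive group $G=\{\eta\in K_i\mid v(\eta)\ge\delta-v(b)\}\subset\JJ$. For $\eta\in G$ set
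\[
a=\frac b{1+\eta}=b-b\eta+\frac{b\eta^2}{1+\eta}.
\]
By \eqref{P}, $b\eta\in R$ and the last summand lies in $xR$. So $a\in R$, and $a$ is primitive unless $\eta$ lies in $G_1=\{\eta\in G\mid b\eta\in xR\}$. This is a proper subgroup because $z_i/b\notin G_1$.

We have $v(b^{-1}\eta X)\ge v(X)-2v(b)+\delta>\delta+t-1$, whence $b^{-1}\eta X\subset x^tR$. The subgroup $G_2=\{\eta\in G\mid b^{-1}\eta X\subset x^{t+1}R\}$ is proper too. Indeed, if $y\in X$ and $v(y)=v(X)$, then the element $\eta\in K_i$ with $b^{-1}\eta y=x^tz_i$ lies in $G\setminus G_2$.

No group is the union of two proper subgroups, so we may choose $\eta\in G\setminus(G_1\cup G_2)$. Then $\hh(b^{-1}\eta X)=t\ne\hh(b^{-1}X)$, and the assertion follows from $a^{-1}y=b^{-1}y+b^{-1}\eta y$ for $y\in X$.

2. Set $w=1-1_i$. By \eqref{P}, $\hh(1_iX)\ge\lceil v(X)-\delta\rceil>\delta+t$, and hence $\hh(wX)>\delta+t$. Set $j=\hh(wX)-t>\delta$ and $a=x^jw+z_i$. Since $x^j1_i\in xR$, we have $a\equiv z_i\bmod xR$. For $y\in X$, the element $a^{-1}y$ is the sum of $x^{-j}wy$ and an element of $K_i$ of valuation greater than $\delta+t$. The latter lies in $x^{t+1}R$, whence $\hh(a^{-1}X)=\hh(x^{-j}wX)=t$.
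\end{proof}

\begin{proposition}\label{four}
Let $I,J\in\II(R)$ be primitive with $IJ\subset xR$. Then $IJ=x^taY$ for some $t\in[1,4]$, some regular primitive $a\in R$, and some primitive $Y\in\II(R)$.
\end{proposition}

\begin{proof}
Set $X=IJ$, $k=\hh(X)$, and $\delta=\delta_1$. We need a regular primitive $a$ with $\hh(a^{-1}X)\in[1,4]$. If $k\le4$, take $a=1$. Let $k\ge5$, set $\nu=\lceil v_1(X)\rceil\ge k$ and $m=\lceil\delta\rceil-1$, and define
\[
H_j=\min\{k-j,\nu-2j\}\quad\text{for }j\in[0,m].
\]

CASE 1: $H_m\ge4$. Then $k>\delta+1$ and $v_1(X)>2\delta+1$. If $r=1$, then $v_1(I),v_1(J)\le\delta$, a contradiction. Thus $r\ge2$, and Lemma~\ref{key}.2 applies with $t=1$.

CASE 2: $H_m\le3$. We have $H_0=k\ge5$, and the sequence $(H_j)$ decreases by $1$ or $2$ in each step. Let $j$ be minimal with $H_j\le4$. Then $j\ge1$ and $H_j\ge3$. If $k-j\ne\nu-2j$, apply Lemma~\ref{key}.1 with $b=x^j$. Otherwise $H_{j-1}=H_j+1$, whence $H_j=4$ and $j<m$. Then Lemma~\ref{key}.1 with $b=x^{j+1}$ yields $\hh(a^{-1}X)=\min\{3,2\}=2$.
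\end{proof}

\begin{example}\label{lower}
Let $n\ge2$, let $p>n$ be prime, and let $\alpha$ be a root of a monic integer polynomial of degree $n$ that is irreducible modulo $p$. Then $\cc(\II^*(\Z[p\alpha]))\ge n$.
\end{example}

\begin{proof}
The completion at $p$ is $R=\bigoplus_{i<n}\Z_pp^i\alpha^i$, and $\Rb=\Z_p[\alpha]$ is a discrete valuation ring with prime element $p$. An element of $R$ of valuation $\gamma<n$ has the form $p^\gamma g(\alpha)$, where $g=\sum_{i<n}g_iX^i\in\Z_p[X]$ and $p^{i-\gamma}\mid g_i$ for $i>\gamma$. We call $g\bmod p$ its initial form. Initial forms have degree at most $\gamma$, and they are multiplicative as long as the total valuation is less than $n$.

Suppose that $\gamma\ge2$ and that the initial form has a simple root in $\F_p$. By Hensel's Lemma, $g=(X-a)g^*$ with $a\in\Z_p$. The $i$th coefficient of $g^*$ is $\sum_{j>i}g_ja^{j-i-1}$, whence $p^{\gamma-1}g^*(\alpha)\in R$. So $p^\gamma g(\alpha)=p(\alpha-a)\cdot p^{\gamma-1}g^*(\alpha)$ is not an atom.

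Let $y=\prod_{j=1}^np(\alpha-j)$. Let $Z$ be the set of factorizations of $y$ into $n$ atoms of valuation one whose initial forms are, up to constants, $X-1,\dots,X-n$. A step of distance less than $n$ starting in $Z$ refactors a product of fewer than $n$ of these atoms. Each new atom has a split squarefree initial form whose degree equals its valuation, so this valuation is one. Thus the step stays in $Z$. But $p^{n-1}\Rb\subset R$, so $y$ has a factorization containing the atom $p$, and this does not lie in $Z$. Hence $\cc(y)\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.1]
Let $p$ be the prime number in $\pp$. Since $R/pR$ has length at most $n$, we have $\lambda:=\lambda(\pp)\le n$. Choose $x\in\mm$ with $\mm^\lambda\subset xR$. After replacing $x$ by a divisor, we may suppose that $xR$ is an atom. Then all other atoms of $\II(R)$ are primitive, and every factorization of a primitive ideal has length at most $\lambda-1$.

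Consider a factorization of $X\in\II(R)$. Suppose that the product of its atoms different from $xR$ is not primitive, and pick a minimal subproduct $I_1\cdots I_s\subset xR$ of these atoms. Then $I_1\cdots I_{s-1}$ and $I_s$ are primitive, and $s\in[2,\lambda]$. By Proposition~\ref{four}, $I_1\cdots I_s$ has a factorization that contains $xR$ and has length in $[2,2\lambda+2]$. Substituting it is a step of distance at most $2\lambda+2$. The step changes the length by at most $2\lambda$ and increases the number of factors $xR$.

After finitely many steps we arrive at $(xR)^{\hh(X)}$ times a factorization of the primitive ideal $x^{-\hh(X)}X$. Any two factorizations of this form have distance at most $\lambda-1$. Therefore $\cc(\II(R))\le2\lambda+2$ and $\Delta(\II(R))\subset[1,2\lambda]$. Subsection~\ref{local} and Example~\ref{lower} complete the proof.
\end{proof}

\section{Sets of distances and sets of catenary degrees}\label{4}

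This section is devoted to the proof of Theorem~\ref{thm1}. Throughout, $\pp$ is stable and $x$ is chosen such that $\mm=xS$. Then $R\subsetneq S\subset\Rb$ and $\mm^2=x\mm$. Being complete, $S$ is a finite product of local rings.

If $x$ is prime in $S$, then $S$ is a discrete valuation ring. If $S$ is not local, then $x=(x,1)(1,x)$ is reducible in $S$. Under the conditions for type $5$, $S$ is local with maximal ideal in $x\Rb$, and $r\ge2$. Thus the conditions defining the types exclude each other. Moreover, $\kappa(\pp)\ge4$ if and only if $x$ is an atom of $S$ which is not prime, and then $S$ is local.

The atoms of $\II(R)$ are the ideals in $\II(R)$ which are contained in $\mm$ but not in $\mm^2$, that is, $xR$ and the proper primitive ideals. Every proper ideal in $\II(R)$ is uniquely of the form $x^kJ$ with $k\in\N_0$ and an atom $J$, and $\max\LL(x^kJ)=k+1$. We set
\[
T=\{s\in S\setminus xS\mid s\text{ is regular}\}\quad\text{and}\quad\DD=\{k\ge2\mid2\in\LL(x^k)\}.
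\]
The principal atoms are the ideals $xsR$ with $s\in T$. Hence $\ell\in\LL(x^k)$ if and only if $x^{k-\ell}$ is a product of $\ell$ elements of $T$. Note that $2\in\DD$.

\begin{lemma}\label{reduce}
Let $c\ge2$. Suppose that $\LL(IJ)\cap[3,c]\ne\emptyset$ whenever $I,J,J'$ are atoms and $IJ=x^kJ'$ with $k\ge2$. Then $\cc(\II(R))\le c$ and $\Delta(\II(R))\subset[1,c-2]$.
\end{lemma}

\begin{proof}
Suppose that a factorization contains two atoms $I,J$ different from $xR$, and write $IJ=x^kJ'$. If $k=1$, replace them by $xR$ and $J'$. If $k\ge2$, replace them by a factorization of length in $[3,c]$. Each step has distance at most $c$. It raises the length by at most $c-2$, or it preserves the length and raises the number of factors $xR$. So the process stops, and it does so at the unique factorization with at most one atom different from $xR$.
\end{proof}

\begin{lemma}\label{powers}
Let $i\in[1,r]$.
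\begin{enumerate}
\item[\rm 1.] If $j\in\N$ and $j<\delta_i$, then $2j\in\DD$.
\item[\rm 2.] If $r\ge2$, then $\DD$ contains all integers $k>2\delta_i$.
\item[\rm 3.] Let $I,J,J'$ be atoms with $IJ=x^kJ'$ and $k\ge2$. If $r=1$, then $k\le2\delta_1-1$. If $k\notin\DD$ and $k-1\notin\DD$, then $r\ge2$, $k$ is even, $k=2\delta_1=\dots=2\delta_r$, and $k-2\in\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., apply Lemma~\ref{key}.1 to $X=x^{2j}R$ and $b=x^j$. For 2., apply Lemma~\ref{key}.2 to $X=x^kR$ and $t=0$. In both cases $aR$ and $a^{-1}X$ are proper primitive ideals.

3. If $r=1$, then the valuation of every atom lies between $1$ and $\delta_1$, whence $k+1\le2\delta_1$. Now let $k,k-1\notin\DD$. By 1., $\lfloor k/2\rfloor\ge\delta_i$ for all $i$. So $r\ge2$, and 2.\ gives $k\le2\delta_i$ for all $i$. Thus $k$ is even and equals $2\delta_i$ for all $i$. Since $k\ne2$, 1.\ shows that $k-2\in\DD$.
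\end{proof}

\begin{proposition}\label{type3}
Let $\kappa(\pp)=3$, and let $I,J,J'$ be atoms with $IJ=x^kJ'$ and $k\ge2$. Then $3\in\LL(IJ)$.
\end{proposition}

\begin{proof}
CASE 1: $S=S_1\times S_2$ is not local. Write $IJ=x^3Y$ with $Y\subset S$. Let $j$ be maximal such that the second component of $Y$ lies in $x^jS_2$, and set $s=(1,x^j)\in T$. Then $s^{-1}Y$ is contained in $S$ but not in $xS$. So $IJ=(xR)(xsR)(xs^{-1}Y)$ is a product of three atoms.

CASE 2: $S$ is local. It suffices to show that $k\in\DD$. Write $x=ss'$ with nonunits $s,s'$ of $S$. Then $s,s'\in T\cap\JJ$, whence $3\in\DD$ and $e_i\ge2$ for all $i$. We may suppose that $\delta_1\ge\delta_i$ for all $i$ and that $\frac12\le v_1(s)<1$.

If $k=2j+1$ and $5\le k\le2\delta_1-1$, we apply Lemma~\ref{key}.1 to $X=x^kR$ and $b=x^js$. Here $b\in xR$, $v_1(b)<\delta_1$, $b^{-1}X=x^js'R\subset xR$, and $t=\lceil1-2v_1(s)\rceil=0$. Thus $k\in\DD$.

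By Lemma~\ref{powers}, it remains to treat the case where $r\ge2$, $2\delta_1-1<k\le2\delta_1$, and $k$ is odd or equal to $2\delta_1$. We claim that
\[
k>2\delta_i-1+1/e_i\quad\text{for all }i\in[1,r].
\]
Otherwise equality holds for some $i$. Then $e_i(k+1)=2e_i\delta_i+1$ is odd, so $k$ is even and $k<2\delta_i\le2\delta_1$, which we have excluded.

Choose $u\in Q$ with second component $z_2$ and with $v_i(u)=\delta_i+1/e_i$ for $i\neq2$. By \eqref{P}, every such $u$ is a primitive nonunit of $R$. The element $w=x^k/u$ satisfies $v_i(w)>\delta_i-1$ for all $i$, so $w\in\mm$. If $w$ is primitive, we are done. Otherwise $w+z_1$ is primitive. Since $v_1(w)<\delta_1$, the element $x^k/(w+z_1)$ has the same valuations and the same second component as $u$. Hence it is primitive as well, and $k\in\DD$.
\end{proof}

\begin{lemma}\label{notfour}
Let $\kappa(\pp)\ge4$ and $4\notin\DD$. Then $r\ge2$, $\Rb/x\Rb\cong\F_2^r$, and $S=R+x\Rb$.
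\end{lemma}

\begin{proof}
By Lemma~\ref{powers}.1, $\delta_i\le2$ for all $i$. By \eqref{P} we get $x\JJ\subset\mm$, so $\JJ$ is the maximal ideal of $S$. If $\alpha\in\Rb^\times\setminus S$, then $x\alpha,x\alpha^{-1}\in T$ and $4\in\DD$. Hence $\Rb^\times\subset S$. If $r=1$, this gives $S=\Rb$, and the atom $x$ is prime. Thus $r\ge2$.

The field $S/\JJ$ contains all units of $\Rb/\JJ$. If a residue field of $\Rb$ had more than two elements, a difference of two units would be a nonzero zero divisor. Therefore $\Rb/\JJ\cong\F_2^r$ and $S=R+\JJ$. Finally, suppose that $e_i\ge2$. Let $\pi\in\Rb$ satisfy $v_i(\pi)=1/e_i$ and have all other components equal to $1$. Then $x\pi,x\pi^{-1}\in\JJ$ and $\pi,\pi^{-1}\notin S$, whence $4\in\DD$. So all $e_i$ equal $1$, and $\JJ=x\Rb$.
\end{proof}

\begin{proposition}\label{type4}
Let $\kappa(\pp)=4$, and let $I,J,J'$ be atoms with $IJ=x^kJ'$ and $k\ge2$. Then $\LL(IJ)\cap[3,4]\ne\emptyset$.
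\end{proposition}

\begin{proof}
Assume the contrary. Then $k\notin\DD$, $k-1\notin\DD$, and $3\notin\LL(x^k)$. By Lemma~\ref{powers}.3, $r\ge2$ and $k=2\delta$, where $\delta=\delta_1=\dots=\delta_r$ is an integer. Since $2\in\DD$, and $4\in\DD$ by Lemma~\ref{notfour}, we have $\delta\ge3$.

CASE 1: $\delta\ge4$. The element $u=x^2+z_1$ is an atom. Set $y=x^{2\delta}/u$ and $b=x^{\delta-1}$. Then $b^{-1}y-x^{\delta-1}$ lies in $K_1$ and has valuation $2\delta-3>\delta$, so $b^{-1}y\in xR$. Lemma~\ref{key}.1, applied to $X=yR$ with $i=1$ and $t=0$, shows that $y$ is a product of two atoms. Thus $3\in\LL(x^k)$, a contradiction.

CASE 2: $\delta=3$. Our assumption says that $x^3$ is not a product of two or of three elements of $T$. Let $\nn=S\cap\JJ$ be the maximal ideal of $S$. By \eqref{P} we have $x\JJ\subset\nn$, while $x^{-2}z_i\in x\Rb\setminus S$ for all $i$.

If $\beta\in(1+\JJ)\setminus S$, then $x\beta\in T$. A group with at least three elements contains three nontrivial elements with trivial product. Hence $(1+\JJ)/(1+\nn)$, whose order is $|\JJ/\nn|$, has at most two elements. It follows that $|\JJ/\nn|=2$ and $\JJ=\nn+x\Rb$. Therefore $\JJ^2\subset\nn^2+x\JJ\subset\nn$. Since $x^{-2}z_i\notin\JJ^2$, we obtain $e_i=1$ for all $i$, that is, $\JJ=x\Rb$. Moreover, $\JJ/\nn$ is a vector space over $S/\nn$, so $S/\nn=\F_2$.

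Set $\Lambda=\Rb/\JJ$ and $N=x^{-1}\nn/\JJ$. Then $N$ is an additive subgroup of index two in $\Lambda$, and $1\in N$.

\smallskip
CLAIM: $N$ contains no unit other than $1$ and no idempotent other than $0$ and $1$.

\smallskip
Let $\alpha\in\Rb^\times$ have residue class in $N\setminus\{1\}$. Then $x\alpha\in T$. If the class of $\alpha^{-1}$ is not in $N$, then $x^2\alpha^{-1}\in T$. If it is in $N$, then $x\beta,x\alpha^{-1}\beta^{-1}\in T$ for any $\beta\in(1+\JJ)\setminus S$. In both cases we get a forbidden decomposition of $x^3$. If $w\ne0,1$ is an idempotent of $\Rb$ with class in $N$, then $xw+x^2(1-w)$ and $x^2w+x(1-w)$ lie in $T$ and have product $x^3$. This proves the claim.

\smallskip
One of the classes of $1_1$, $1_2$, $1_1+1_2$ lies in $N$, and hence $r=2$. If the first residue field contained some $\gamma\ne0,1$, then $(\gamma,1)$ and $(1+\gamma,1)$ would lie outside $N$, and their sum $(1,0)$ would lie in $N$. By symmetry, $\Lambda=\F_2^2$, and so $N=\{0,1\}$. Thus $S=R+x^2\Rb$ and $\kappa(\pp)=5$, a contradiction.
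\end{proof}

\begin{proposition}\label{realize}
We have $1\in\Ca(\II(R))$ and $2\in\Ca(\II^*(R))$. For every $\ell\in[3,\kappa(\pp)]$ there is a regular $y\in R$ with $\LL(y)\cap[2,\ell]=\{2,\ell\}$. If $\ell\le4$, then $y$ can be chosen with $\LL(y)=\{2,\ell\}$.
\end{proposition}

\begin{proof}
Every factorization of $\mm^2$ has the form $(xM)\cdot(xM')$ with $M,M'\subset S$ and $MM'=S$. Then $MS=S$, so $(xM)\cdot\mm$ is a factorization too. It has distance at most one from the given one and from $\mm\cdot\mm$. Since $\mm\ne xR$, we get $\cc(\mm^2)=1$.

If $S^\times\ne R^\times$, let $s\in S^\times\setminus R^\times$. Otherwise $S$ is not local, because a local ring is generated by its units, and we take $s=(1,x)$. In both cases $s,s^2\in T$ and $s\notin R^\times$. So $(xs)^2=x\cdot xs^2$ has catenary degree two.

Let $\kappa(\pp)\ge3$. There are $s,s'\in S\setminus xS$ with $ss'\in xS$. After adding high powers of $x$, we may suppose that $s$, $s+x$, and $s'$ are regular. As $xs'\notin x^2S$, one of the products $ss'$ and $(s+x)s'$ equals $xs''$ with $s''\in T$. Then $\LL(x^2\cdot xs'')=\{2,3\}$.

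Let $\kappa(\pp)\ge4$. Since $x$ is an atom of $S$, it is not a product of elements of $T$. Hence $\LL(x^4)=\{2,4\}$ if $4\in\DD$. In view of Lemma~\ref{notfour}, it remains to consider the two kinds of primes of type $5$.

CASE 1: $S=R+x\Rb$. Then $S^\times=\Rb^\times$. An element of $Q^\times$ is an atom of $R$ if and only if its vector of valuations is $(1,\dots,1)$, or is non-constant with minimum $2$. We call the atoms of the second kind large.

A factorization of $x^5$ has no large atom or at least two of them. The product of two large atoms has a valuation at least $5$, and $(5,\dots,5)=(2,\dots,2,3)+(3,\dots,3,2)$. Thus $\LL(x^5)=\{2,5\}$.

Let $y$ have valuations $(5,\dots,5,6)=(2,\dots,2,4)+(3,\dots,3,2)$. A factorization of $y$ has one or two large atoms, and in the first case it has length $4$. Since $(4,\dots,4,5)$ is not the sum of the vectors of two large atoms, we get $\LL(y)=\{2,4\}$.

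CASE 2: $r=2$ and $S=R+x^2\Rb$. Then $S=\{0,1,x,1+x\}+x^2\Rb$ and $(\Rb^\times:S^\times)=2$. The set $T$ consists of the units of $S$, the elements $x\alpha$ with $\alpha\in\Rb^\times\setminus S^\times$, and the elements with valuations $(2,m)$ or $(m,2)$, where $m\ge3$. In particular, $x^5$ and $x^2$ are products of two elements of $T$, whence $2,5\in\LL(x^7)$ and $4\in\DD$.

Consider a decomposition of $x^j$, where $j\le4$, into elements of $T$. A factor of the third kind would require a second one, and their product would have a valuation at least $5$. So there is none. Hence there are exactly $j$ factors of the second kind, and $j$ is even. Thus $x^4$ is not a product of three elements of $T$, and $x^3$ is not a product of four. This means that $3,4\notin\LL(x^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The hypothesis of Lemma~\ref{reduce} holds with $c=\kappa(\pp)$. For type $2$ it is void, since all atoms have valuation one. For types $3$, $4$, and $5$ it holds by Proposition~\ref{type3}, Proposition~\ref{type4}, and Lemma~\ref{powers}.3, respectively. Thus $\cc(\II(R))\le\kappa(\pp)$ and $\Delta(\II(R))\subset[1,\kappa(\pp)-2]$.

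For $\ell\in[3,\kappa(\pp)]$, the element $y$ of Proposition~\ref{realize} shows that $\ell-2\in\Delta(\II^*(R))$, and it satisfies $\cc(y)\ge\ell$. Equality holds for $\ell\le4$ because $\max\LL(y)=\ell$, and for $\ell=5$ by the upper bound. The catenary degrees $1$ and $2$ are also given by Proposition~\ref{realize}. Now the assertion follows from Subsection~\ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The singular primes correspond to the prime divisors $p$ of $f$. With $m={\rm v}_p(f)$ and $\Rb=\OO_K\otimes\Z_p$ we have $R=\Z_p+p^m\Rb$ and $\mm=pS$, where $S=\Z_p+p^{m-1}\Rb$. If $m=1$, then $S=\Rb$, and the type is $2$ or $3$ according as $p$ is inert or not. If $m\ge2$, then $S$ is local, and its maximal ideal $\nn$ satisfies $\nn^2\subset p\nn$ and $\nn\ne pS$. So $p$ is an atom of $S$ which is not prime. Finally, $S=R+p^j\Rb$ if and only if $j=m-1$, and $\Rb/p\Rb\cong\F_2^r$ if and only if $p=2$ splits completely, in which case $r=n$.
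\end{proof}

\section{The minimum of the set of distances}\label{5}

In this section $\pp$ is again an arbitrary singular prime. We prove Theorem~\ref{thm2}.2 and then construct the order of Theorem~\ref{thm2}.3.

We need the linear Kneser theorem of Hou, Leung, and Xiang \cite{HLX}. It says the following. Let $A,B$ be nonzero subspaces of a finite extension of a finite field, let $U$ be the span of their products, and let $F=\{c\mid cU\subset U\}$. Then $\dim U\ge\dim A+\dim B-\dim F$. The next lemma is due to Kainrath \cite[Theorem 2.6]{Ka}; we include a proof.

\begin{lemma}\label{kainrath}
Let $W$ be a subspace of a finite extension of a finite field, with $1\in W$. If the set $U=\{ww'\mid w,w'\in W\}$ is a subspace, then $U$ is a field.
\end{lemma}

\begin{proof}
Let $F$ be the field $\{c\mid cU\subset U\}$ and $q=|F|$. Replacing $W$ by its $F$-span does not change $U$. Then $\dim_FU\ge2m-1$, where $m=\dim_FW$. Let $N=1+q+\dots+q^{m-1}$ be the number of $F$-lines in $W$. Every $F$-line in $U$ is the product of two lines in $W$, whence
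\[
N+q^{m-1}(N-1)=\frac{q^{2m-1}-1}{q-1}\le N+\frac{N(N-1)}2 .
\]
Since $N<2q^{m-1}$, this forces $N=1$. Thus $W=F=U$.
\end{proof}

\begin{proposition}\label{branches}
If $r\ge2$, then $1\in\Delta(\II^*(R))$.
\end{proposition}

\begin{proof}
Assume the contrary, and extend the homomorphism \eqref{chi} to $Q^\times$. Fix $i\in[1,r]$. There are regular elements of $R$ with arbitrarily large $v_i$ and with all other valuations fixed. Their factorizations have bounded length, so there are atoms $u$ with arbitrarily large $v_i(u)$.

Let $\alpha\in Q^\times$ have all components except the $i$th equal to $1$. By \eqref{P}, $\alpha^{\pm1}b\in\mm$ for all $b\in\mm$ with $v_i(b)$ large. Let $u$ be an atom with $v_i(u)$ sufficiently large. Then $\alpha u\in\mm$. If $\alpha u=bb'$ with $b,b'\in\mm$, then one factor, say $b$, has large valuation, and $u=(\alpha^{-1}b)b'$ is not an atom. Hence $\alpha u$ is an atom and $\chi(\alpha)=0$. As $i$ varies, these elements $\alpha$ generate $Q^\times$. So $\chi=0$, a contradiction.
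\end{proof}

\begin{proposition}\label{unibranch}
If $r=1$ and $1\notin\Delta(\II(R))$, then $\II(R)$ is half-factorial.
\end{proposition}

\begin{proof}
Let $\vv$ be the valuation of $Q$ with value group $\Z$. Set $\mu=\vv(\mm)$ and $I_\gamma=\{y\in R\mid\vv(y)\ge\gamma\}$, and let $\chi$ be as in \eqref{chi}. For the conductor $\mathfrak f=(R:\Rb)$, the product $I\mathfrak f$ depends only on $\vv(I)$. Hence so does $\chi(I)$. An ideal of valuation $2\mu$ therefore has $\chi$-value $\chi(\mm^2)=2\ne1$. So it is not an atom, and it is a product of two ideals of valuation $\mu$.

\smallskip
CLAIM: For every $\gamma>2\mu$ there are $a_1,a_2\in R$ of valuation $\mu$ such that
\[
I_\gamma\subset a_1I_{\gamma-\mu}+a_2I_{\gamma-\mu}+I_{\gamma+1}.
\]
Choose $b\in R$ with $\vv(b)=2\mu$, and write $bR+I_\gamma=J_1J_2$ with $\vv(J_1)=\vv(J_2)=\mu$. Pick $a_i\in J_i$ of valuation $\mu$. Then $J_1J_2=a_1a_2R+I_\gamma$. If $y\in J_1$, then $ya_2\in a_1a_2\rho+I_\gamma$ for some $\rho\in R$, whence $y-a_1\rho\in I_{\gamma-\mu}$. Thus $J_1\subset a_1R+I_{\gamma-\mu}$, and likewise for $J_2$. Since $I_{\gamma-\mu}^2\subset I_{\gamma+1}$, we obtain
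\[
I_\gamma\subset a_1a_2R+a_1I_{\gamma-\mu}+a_2I_{\gamma-\mu}+I_{\gamma+1}.
\]
In such a representation of an element of $I_\gamma$, the first summand has valuation at least $\gamma$, so it lies in $a_1I_{\gamma-\mu}$. This proves the claim.

\smallskip
By the claim, if $\gamma>2\mu$ is the valuation of an element of $R$, then so is $\gamma-\mu$. Starting from a large $\gamma\equiv1\bmod\mu$, we find $u,u'\in R$ with $\vv(u)=\mu$ and $\vv(u')=\mu+1$. If $\mu\ge2$, both are atoms. As $u^{\mu+1}$ and $u'^{\mu}$ have the same valuation, we get $\mu+1\equiv\mu\bmod d$, a contradiction. Thus $\mu=1$.

Let $t\in R$ have valuation one, and let $W_\gamma$ be the image of $t^{-\gamma}I_\gamma$ in $\Rb/\JJ$. These are $R/\mm$-subspaces with $1\in W_1\subset W_2\subset\cdots$. No element of valuation two is an atom, so $W_2=\{ww'\mid w,w'\in W_1\}$. By Lemma~\ref{kainrath}, $W_2$ is a field. The claim shows inductively that $W_\gamma=W_2$ for all $\gamma\ge2$. Since $W_\gamma=\Rb/\JJ$ for large $\gamma$, it follows that $t^2\Rb\subset R$. So every ideal of valuation at least three is properly divisible by $tR$. Therefore all atoms have valuation one, and $\II(R)$ is half-factorial.
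\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.2]
If $\II(\OO)$ is not half-factorial, then one of the monoids $\II(R)$ is not half-factorial. By Propositions~\ref{branches} and~\ref{unibranch}, $1\in\Delta(\II(R))\subset\Delta(\II(\OO))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.3]
Let $K=\mathbb Q(t,\vartheta)$, where $t^8=2$ and $\vartheta^5+\vartheta^2+1=0$. Then $K$ has degree $40$, there is a single prime above $2$, and $\OO_K/2\OO_K=\F_{32}[t]/(t^8)$. Let $\OO\subset\OO_K$ be the preimage of the subring
\[
\big\{\varepsilon+at^3+bt^5+ct^6+(a^4+b^2)t^7\ \big|\ \varepsilon\in\F_2,\ a,b,c\in\F_{32}\big\}.
\]
This order has one singular prime. Let $R$ be the completion there, and normalize the valuation $\vv$ by $\vv(t)=1$.

Write an element $y\in\Rb$ of valuation $\gamma$ as $t^\gamma c(1+c_1t+c_2t^2+\cdots)$, where the unit factor is read modulo $t^8$, so that $c,c_i\in\F_{32}$. If $\gamma\ge8$, then $y\in R$, and if $\gamma\in\{1,2,4,7\}$, then $y\notin R$. In the remaining cases with $\gamma>0$, we have $y\in R$ if and only if
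\[
\gamma=3,\ c_1=0,\ c_4=c^3+cc_2^2;\qquad\text{or}\quad\gamma=5,\ c_2=c;\qquad\text{or}\quad\gamma=6,\ c_1=0.
\]
The elements of $\Rb$ whose coefficient of $t$ vanishes form a ring $B$ with $\mm\subset t^3B$ and $t^6B\subset R$. So $\mm^3\subset uR$ for every $u\in R$ of valuation $3$, and $\lambda(\OO)\le3$.

\smallskip
CLAIM: Every atom of $R$ has valuation $3$, $5$, or $9$.

\smallskip
Let $y\in R$ be written as above. If $\gamma\ge11$, then $y$ is divisible by every element of valuation $3$. If $\gamma=8$, set $u=t^3(1+\xi t^2+(1+\xi^2)t^4)\in R$ with $\xi=c+c_2$. Then $y/u=t^5c(1+c_1t+ct^2+\cdots)\in R$.

For the two remaining valuations, let $a\in\F_{32}^\times$, $a'=c/a$, and $\xi\in\F_{32}$. If $\gamma=10$, set $u=t^5a(1+\xi t+at^2)\in R$. Comparing coefficients, we see that $y/u\in R$ if and only if
\begin{equation}\label{ten}
\xi^2+c_1\xi=c_2+a+a'.
\end{equation}
If $\gamma=6$, set $u=t^3a(1+\xi t^2+(a^3+a\xi^2)t^4)\in R$. Then $y/u\in R$ if and only if
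\begin{equation}\label{six}
(1+a+a')\xi^2+c_2\xi=c_4+a^3+a'^3+a'c_2^2 .
\end{equation}
Both equations have the form $A\xi^2+E\xi=C$, where $E$ does not depend on $a$. If $E=0$, choose $a$ with $a^2=c$. Then $A=1$, and there is a solution $\xi$. If $E\ne0$, there is a solution if and only if $AC/E^2$ has trace zero over $\F_2$. Write $AC/E^2=\sum_{i=-4}^4\beta_ia^i$, with $\beta_i$ independent of $a$. The trace is
\[
\sum_{i=-4}^4\sum_{j=0}^4\beta_i^{2^j}a^{2^ji},
\]
a linear combination of characters of $\F_{32}^\times$, where the exponents are read modulo $31$. In \eqref{ten} only $i\in[-1,1]$ occur, and the character $a\mapsto a$ has coefficient $\beta_1=E^{-2}$. In \eqref{six}, the congruence $2^ji\equiv3\bmod31$ forces $(i,j)=(3,0)$, so the character $a\mapsto a^3$ has coefficient $\beta_3=E^{-2}$. By the linear independence of characters, the trace is a non-constant function $\F_{32}^\times\to\F_2$ in both cases. Hence it vanishes for some $a$, and $y$ is not an atom. This proves the claim.

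\smallskip
We describe factorizations by the valuations of their atoms. Elements of valuation $8$ and $10$ factor as $(3,5)$ and $(5,5)$. An element of valuation $9$ is an atom or factors as $(3,3,3)$. Since $t^8\Rb\subset R$, we can always make the replacements
\[
(5,9)\to(3,3,3,5),\qquad(9,9)\to(3,5,5,5),\qquad(5,5,5)\to(3,3,9)\ \text{ or }\ (3,3,3,3,3).
\]
Each of them raises the length by two, or preserves it and lowers the number of atoms of valuation $5$. So every factorization leads to one that consists of atoms of valuation $3$ together with nothing, $(5)$, $(5,5)$, or $(9)$. Comparing valuations modulo $3$, we see that the lengths of two such factorizations of one element differ by $0$ or $2$. Hence $\Delta(\II^*(R))\subset\{2\}$.

Finally, $t^9(1+t)$ is an atom, because a product of elements of valuations $3$ and $6$ has $c_1=0$. Its product with an atom of valuation $5$ has the lengths $2$ and $4$. Thus $\Delta(\II^*(\OO))=\Delta(\II^*(R))=\{2\}$. By Theorem~\ref{thm1}, $\lambda(\OO)\ne2$, and so $\lambda(\OO)=3$.
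\end{proof}

We close with the questions that our results leave open.

\begin{remark}
1. By Theorem~\ref{thm2}.1, the largest catenary degree of $\II(\OO)$ or $\II^*(\OO)$ in degree $n$ lies in $[n,2n+2]$. For $n=2$ it equals $5$. We have not determined it for any $n\ge3$.

2. We do not know whether $\min\Delta(\II^*(\OO))$ can exceed $2$. By Theorem~\ref{thm1} and Proposition~\ref{branches}, a singular prime responsible for such an example is not stable and lies below exactly one prime of $\OO_K$.

3. If $\lambda(\OO)\ge3$, we do not know whether the sets of distances and of catenary degrees are always intervals.
\end{remark}

\end{document}
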